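# Full Counting Statistics Instanton in Quantum Polytropic Gas

Claude

*Autonomous unpublished manuscript*

## Abstract

Large deviations of the number of particles in a macroscopic interval are studied for the ground state of a one-dimensional quantum gas with equation of state $P\sim\rho^\gamma$. For every $\gamma>1$ we solve the imaginary-time hydrodynamic equations with any prescribed particle number, below or above the mean. The emptiness instanton is the end point of this family. The solution is given by a geometrically convergent series and is shown to be the unique global minimizer of the hydrodynamic action. The rate function is expressed through a solution of the sixth Painlevé equation, which reduces to the known elliptic integrals for free fermions. We also obtain the order of the transition to emptiness and the overcrowding tail, both of which depend on $\gamma$.

## 1 Introduction

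A snapshot of a quantum gas shows a random number $N$ of particles in an interval $[-R,R]$. The distribution $\mathcal P(N)$ is the full counting statistics (FCS), and $\mathcal P(0)$ is the emptiness formation probability (EFP). When $N$ differs from its mean $2\rho_0R$ by a finite fraction, the gas has to rearrange itself over distances of order $R$. In the hydrodynamic approach of Ref. [1], the probability of such an event is set by one solution of the Euler equations in imaginary time, the instanton.

For a polytropic gas it is convenient to write

$$\gamma=1+\frac2p,\qquad p=2n+1,\qquad s=n+1,\qquad n>-\tfrac12 .\tag{1}$$

Free fermions have $n=0$ and weakly interacting bosons have $n=1/2$. Following the numerical study [2], the emptiness instanton was found for integer $n$ in Ref. [3] and for all $n$ by Abanov and Gangardt [4]. Its dimensionless duration and action are

$$\tau_c=\frac{\Gamma(n+3/2)}{\Gamma(3/2)\Gamma(n+1)},\qquad f(n)=\frac{\pi\tau_c^2}{2(n+1)} .\tag{2}$$

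The EFP rate has since been obtained for the Lieb–Liniger gas [5–7], and the hydrodynamic method has been carried over to the XXZ chain [8]. Abanov and Khanikati [7] treat any equation of state that admits an auxiliary kernel representation. They assume that the hodograph map is one-to-one and that the saddle is the minimizing one.

These results concern the single value $N=0$. The rate function for general $N$ was found for the log-gas, which includes free fermions, by Dyson [9] and by Fogler and Shklovskii [10]. The corresponding instantons for free lattice fermions appear in Ref. [11]; see also Ref. [12]. The extension to $n\neq0$ was posed as an open problem in Ref. [4] and, to our knowledge, has not been carried out.

Here we solve this problem for all $\gamma>1$ and all fillings $\nu=N/2\rho_0R$. We write

$$\mathcal P(N)\sim\exp\Big[-\frac{R^2\rho_0mc_0}{\hbar}\,\Phi(\nu)\Big],\qquad \Phi(0)=f(n),\tag{3}$$

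where $m$ is the particle mass and $c_0$ is the sound velocity. Our main result is the instanton, Eqs. (14) and (21), together with its action in the parametric form

$$\Phi=\frac{C^2}{|1-z|}\Big[\frac{1-W}{n+1}-\frac{W-z}{n}\Big],\qquad W=\frac{p\,z\,(y-t)}{y\,(1-z)} .\tag{4}$$

The function $y(t)$ solves the Painlevé VI equation with parameters $(p^2/8,\,-p^2/8,\,1/8,\,3/8)$. The function $z$ is rational in $t$, $y$ and $dy/dt$, while $\nu$ and $C$ follow by quadratures. All four are also given by convergent series. For $n=0$, Eq. (4) is understood as a limit. We prove that the instanton is single valued and is the unique global minimizer of the action.

The rate function has the limits

$$\Phi=f(n)-4\tau_c\nu+o(\nu)\quad(\nu\to0),\qquad \Phi\simeq\frac{2\pi(1-\nu)^2}{\ln(1/|1-\nu|)}\quad(\nu\to1).\tag{5}$$

At large $\nu$ it grows as $\nu^2$ for $\gamma<3$, as $\nu^2\ln\nu$ for $\gamma=3$, and as $\nu^{(\gamma+1)/2}$ for $\gamma>3$. For $\gamma<3$ the generating function of the FCS has a transition to emptiness of order $n+2$. This order is $5/2$ for weakly interacting bosons.

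Section 2 formulates the variational problem. Section 3 passes to the hodograph plane and recalls the emptiness solution. The instanton is constructed in Section 4, and the Painlevé equation is derived in Section 5. Section 6 describes the spacetime profile and the limiting regimes, and Section 7 lists open questions. Global properties of the solution are proved in Appendix A, and the series are handled in Appendix B.

## 2 Full Counting Statistics for polytropic gas

We use the units of Ref. [4]: $R$ for length, $R/pc_0$ for imaginary time and $\rho_0$ for density. The Euclidean action relative to the uniform state, divided by $R^2\rho_0mc_0/\hbar$, is

$$\mathcal S=p\iint dx\,d\tau\,\mathcal L,\qquad \mathcal L=\frac{j^2}{2\rho}+U(\rho),\qquad U=\frac1{2p}\Big(\frac{\rho^\gamma-1}{\gamma}-\rho+1\Big).\tag{6}$$

We call a pair $\rho\ge0$, $j$ admissible if it has finite action and satisfies $\partial_\tau\rho+\partial_xj=0$ in the weak sense. No symmetry or smoothness is imposed. The rate $\Phi(\nu)$ is the minimum of $\mathcal S$ over admissible pairs with $\int_{-1}^1\rho(x,0)\,dx=2\nu$.

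That this minimum gives the exponent in Eq. (3), for $R\to\infty$ at fixed $\nu$, is the semiclassical hypothesis of Refs. [1–4,7]. We adopt it and do not derive it from a microscopic Hamiltonian. Everything below concerns the functional (6).

The chemical potential and the pressure, measured from their equilibrium values, are

$$h=U'=\frac{\mu^2-1}{2p},\qquad P=\rho h-U=\frac{\mu^{p+2}-1}{p(p+2)},\qquad \mu=\rho^{1/p}.\tag{7}$$

With $j=\rho v$, the equations of motion are

$$\partial_\tau\rho+\partial_x(\rho v)=0,\qquad \partial_\tau v+v\partial_xv=\partial_xh .\tag{8}$$

They are equivalent to the existence of a displacement field $u$ and a velocity potential $\theta$ such that

$$du=\rho\,(dx-v\,d\tau),\qquad d\theta=v\,dx+\big(h-\tfrac12v^2\big)d\tau .\tag{9}$$

## 3 Hodograph plane and the Emptiness Instanton

We construct the solution for $x,\tau>0$ and extend it by reflection. The real and imaginary parts of the Riemann invariant $\lambda=v+i\mu$ are taken as independent variables. Below, subscripts $v$ and $\mu$ denote derivatives. The forms (9) are closed precisely when

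$$x_v=v\tau_v-\frac{\mu}{p}\tau_\mu,\qquad x_\mu=v\tau_\mu+\frac\mu p\tau_v .\tag{10}$$

It follows that

$$\tau_{vv}+\tau_{\mu\mu}+\frac{2s}{\mu}\tau_\mu=0,\qquad u_v=-\frac{\mu^{2s}}p\tau_\mu,\qquad u_\mu=\frac{\mu^{2s}}p\tau_v .\tag{11}$$

We label instantons by the value $a\neq1$ of $\mu$ at the origin, so that $\rho(0,0)=a^p$. Let $I$ be the interval between $a$ and $1$, and let $\eta=\operatorname{sign}(1-a)$. The hodograph domain is the quadrant $\mu>0$, $w\equiv-\eta v>0$.

The velocity vanishes on the liquid parts of both axes. Guided by the free-fermion solution, we let $I$ be the image of the axis $x=0$, and the rest of the line $v=0$ the image of the axis $\tau=0$. This gives

$$\tau(0,\mu)=0\quad(\mu\notin I),\qquad \tau_v(0,\mu)=0\quad(\mu\in I).\tag{12}$$

The function $\tau(v,\mu)$ must be regular at $\mu=0$, which is the vacuum boundary. It must decay as $|\lambda|\to\infty$, which is the point $x=1$, $\tau=0$. It vanishes at $\lambda=ia$. It has an inverse square root singularity at $\lambda=i$, which is spacetime infinity. The choice (12) is justified afterwards by the proof of minimality.

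For $a=0$ the solution is the emptiness instanton of Ref. [4], with

$$\tau(0,\mu)=\frac{\tau_c}{\sqrt{1-\mu^2}},\qquad 0<\mu<1 .\tag{13}$$

For $a>0$ the boundary condition changes type twice. Three-part problems of this kind are familiar from the potential theory of an annulus, where they are reduced to Fredholm equations [13,14]. We use the Wiener–Hopf form of this reduction [15].

## 4 Instanton for arbitrary filling

The first of Eqs. (11) is the Laplace equation in $v$ and in the radius $\mu$ of a space of real dimension $2s+1$. Its regular decaying solution with boundary values supported on $I$ is the Poisson integral

$$\tau(v,\mu)=\frac{2s\,w}{\pi}\int_Id\mu'\,\mu'^{\,2s}\,\tau(0,\mu')\int_0^\pi\frac{\sin^p\varphi\;d\varphi}{(w^2+\mu^2+\mu'^2-2\mu\mu'\cos\varphi)^{s+1}} .\tag{14}$$

On the boundary, $-\partial_w$ acts as the square root of minus the radial Laplacian. The Hankel transform of order $s-\frac12$ maps $\mu^{-k}$ to the power $k-2s-1$ of the wave number, with coefficient $2^{s+1/2-k}\,\Gamma(s+\frac{1-k}2)/\Gamma(\frac k2)$. Using this twice shows that $-\partial_w$ sends $\mu^{-s-\kappa}$ to $\Omega(\kappa)\Omega(-\kappa)\mu^{-s-\kappa-1}$, where

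$$\Omega(\kappa)=\sqrt2\;\frac{\Gamma\big(\frac{s+1+\kappa}2\big)}{\Gamma\big(\frac{s+\kappa}2\big)},\qquad \Omega(\kappa)\Omega(\kappa+1)=s+\kappa,\qquad \Omega(s)=\sqrt{\frac\pi2}\,\tau_c .\tag{15}$$

For $|\mathrm{Re}\,\kappa|<s+1$ we therefore have

$$\int_0^\infty\tau_v(0,\mu)\,\mu^{s+\kappa}d\mu=\Omega(\kappa)\Omega(-\kappa)\,T(\kappa),\qquad T(\kappa)\equiv\int_a^1\tau(0,\mu)\,\mu^{s+\kappa-1}d\mu .\tag{16}$$

Here $\tau_v(0,\mu)$ is understood as a distribution, and the integral defining $T$ is oriented.

Expanding the beta integral gives

$$\frac1{\Omega(\kappa)}=\sum_{j\ge0}\frac{c_j}{\kappa+\kappa_j},\qquad \kappa_j=s+2j,\qquad c_j=\frac{\sqrt2}{\pi}\frac{\Gamma(j+1/2)}{j!} .\tag{17}$$

Set $r_j=c_j\Omega(\kappa_j)$, so that $r_0=\tau_c$. For $a<1$ we define two functions $A(\kappa)$ and $B(\kappa)$ by

$$A=1+HB,\qquad B=HA,\qquad (HF)(\kappa)=\sum_{j\ge0}\frac{r_j\,a^{\kappa_j}F(\kappa_j)}{\kappa+\kappa_j} .\tag{18}$$

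Appendix B.1 shows that $\|H\|\le a^s$. Thus $A=\sum_kH^{2k}1$ and $B=\sum_kH^{2k+1}1$ converge geometrically, and both are positive for $\kappa>-s$. For $a>1$, displaying the parameter as a subscript, we put

$$A_a(\kappa)=a^{-\kappa}B_{1/a}(\kappa),\qquad B_a(\kappa)=a^{-\kappa}A_{1/a}(\kappa).\tag{19}$$

In both cases the solution of the problem (12) is

$$T(\kappa)=C\Big[\frac{A(-\kappa)}{\Omega(\kappa)}-a^\kappa\frac{B(\kappa)}{\Omega(-\kappa)}\Big],\qquad C>0 .\tag{20}$$

The first condition in (12) is checked in Appendix B.1 by inverting this transform. The result vanishes outside $I$, and on $I$ it equals

$$\tau(0,\mu)=\eta\,C\sum_{j\ge0}c_j\Big[A(\kappa_j)\,\mu^{2j}-a^{\kappa_j}B(\kappa_j)\,\mu^{-2s-2j}\Big].\tag{21}$$

The sum vanishes at $\mu=a$ and diverges as $|1-\mu|^{-1/2}$ at $\mu=1$. Every bracket increases with $\mu$. Hence $\tau$ runs monotonically from $0$ to $\infty$ along $I$, and by Eq. (14) it is positive throughout the quadrant.

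For the second condition we write

$$\Omega(\kappa)\Omega(-\kappa)T(\kappa)=C\,\Omega(-\kappa)A(-\kappa)-C\,a^\kappa\,\Omega(\kappa)B(\kappa).\tag{22}$$

The zeros of $\Omega$ cancel the poles of $A$ and $B$. For $a<1$, the first term is then analytic and polynomially bounded in the left half-plane, so it is the transform of a distribution supported on $\mu\ge1$. In the same way the second term comes from $\mu\le a$. For $a>1$, Eq. (19) turns these supports into $\mu\ge a$ and $\mu\le1$. Thus $\tau_v=0$ on $I$.

The same splitting gives the physical parameters. By Eqs. (10) and (11), $x$ and $u$ are constant on $I$, and we set both to zero there. Their values at the two ends of the line $v=0$ are the terms of Eq. (22), taken at $\kappa=1-s$ for $x$ and at $\kappa=s$ for $u$. The requirement $x\to1$ as $\mu\to\infty$ fixes $C$. At $\mu=0$ we obtain the particle number $u=\nu$ and the position $x=x_1$ of the liquid edge:

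$$C=\frac{\Omega(s)}{A(s-1)},\qquad \nu=\frac{C}{p}\,a^s\,\Omega(s)B(s),\qquad x_1=\sqrt{\frac2\pi}\,\frac Cp\,a^{-n}B(-n).\tag{23}$$

Appendix B.2 shows that $\nu(a)$ increases strictly from $0$ to $\infty$ and tends to $1$ as $a\to1$ from either side. Every filling $\nu\neq0,1$ therefore corresponds to exactly one $a$.

Appendix A shows that these formulas define a single-valued flow in spacetime, with a vacuum gap between $x_1$ and $1$ at $\tau=0$. It also shows that any admissible pair with filling $\tilde\nu$ obeys

$$\mathcal S[\tilde\rho,\tilde j]\ \ge\ \mathcal S[\rho,j]-4\,T(2-s)\,(\tilde\nu-\nu).\tag{24}$$

For $\tilde\nu=\nu$, equality holds only for the instanton itself. The instanton is thus the unique minimizer, and $\Phi$ is convex with the slope appearing in Eq. (24). Evaluating the action in Appendix A.4, we find

$$\Phi(\nu)=2\big[T(s+1)-\nu\,T(2-s)\big],\qquad \Phi'(\nu)=-4\,T(2-s).\tag{25}$$

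As $a\to0$ we have $A\to1$ and $B\to0$, and Eqs. (21) and (25) reduce to Eqs. (13) and (2). In this limit, Eq. (24) with $\tilde\nu=0$ shows that no admissible pair with an empty interval has action below $f(n)$. The instanton of Ref. [4] is therefore a global minimizer as well.

## 5 Rate function and Painlevé VI

By Eq. (11), $\mu^s\tau$ obeys a Klein–Gordon equation on the hyperbolic half-plane, with branch points at $i$ and $ia$. Branched solutions of free field equations in this geometry are known to lead to Painlevé equations [16–18]. This suggests that the dependence on $a$ obeys a closed differential equation, which we now derive directly.

Let $L=-\ln a$ and $t=a^2$. Differentiating Eq. (18), as detailed in Appendix B.2, gives

$$\partial_LA=-qB,\qquad \partial_LB=\kappa B-qA .\tag{26}$$

Here $q=\sum_jr_ja^{\kappa_j}A(\kappa_j)$ for $a<1$, and $q(a)=-q(1/a)$ for $a>1$. The ratios $b_0=B(s-1)/A(s-1)$ and $b_1=B(s)/A(s)$ then satisfy

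$$\partial_Lb_0=(s-1)b_0-q(1-b_0^2),\qquad \partial_Lb_1=s\,b_1-q(1-b_1^2).\tag{27}$$

The system closes because of the identity

$$(1-t)\,q=p\,\frac{b_0-t\,b_1}{1-b_0b_1},\tag{28}$$

proved in Appendix B.3. In terms of $y=b_0/b_1$ and $z=b_0b_1$, with a dot for $d/dt$, it becomes

$$2t\,\dot y=y-p\,\frac{1+z}{1-z}\,\frac{(y-1)(y-t)}{1-t},\qquad 2t\,\dot z=p\,z\,\frac{y^2-t}{y(1-t)} .\tag{29}$$

Eliminating $z$ (Appendix B.4) yields the sixth Painlevé equation,

$$\begin{aligned}\ddot y={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)\dot y^2-\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)\dot y\\&+\frac{y(y-1)(y-t)}{8t^2(t-1)^2}\Big[p^2-\frac{p^2t}{y^2}+\frac{t-1}{(y-1)^2}+\frac{3t(t-1)}{(y-t)^2}\Big].\end{aligned}\tag{30}$$

The leading terms $A\simeq1$ and $B\simeq\tau_ca^s/(\kappa+s)$ select the solution with

$$y\to1+\frac1p,\qquad z\simeq\frac{\tau_c^2\,t^s}{p(p+1)}\qquad(t\to0).\tag{31}$$

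The other perturbation of $y$ about this fixed point of Eq. (29) grows as $t^{-s}$ and is absent. For $t>1$, Eq. (19) gives $y(t)=1/y(1/t)$ and $z(t)=1/z(1/t)$.

From Eqs. (23), (26) and (28),

$$2t\,\frac{d\ln\nu}{dt}=p\,\frac{y-t}{1-t},\qquad \frac{d\ln C}{d\ln\nu}=-\frac z{1-z}.\tag{32}$$

The integration constants are fixed by the limits $a\to0$ and $a\to\infty$ given in Section 6.

Finally, Appendix B.3 expresses the two moments in Eq. (25) through $W=(1-t)\,q\,b_1$, which is the quantity defined in Eq. (4):

$$T(s+1)=\frac{C^2\,(1-W)}{(p+1)\,|1-z|},\qquad \nu\,T(2-s)=\frac{C^2\,(W-z)}{(p-1)\,|1-z|} .\tag{33}$$

Substitution into Eq. (25) proves Eq. (4). It also gives the relation

$$(p+1)\Phi-p\,\nu\,\Phi'=2\eta\,C^2 .\tag{34}$$

Free fermions provide a check. For $p=1$, finiteness of Eq. (33) requires $W=z$, and Eq. (28) then gives $b_0=a$ and $q=a/(1-t)$. One Riccati equation remains. For $a<1$ it is solved by $y=tE/\nu$, and

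$$\nu=E-(1-t)K,\qquad \Phi=\frac\pi2(1-t)-2\nu\,(E'-tK').\tag{35}$$

Here $K,E$ and $K',E'$ are the complete elliptic integrals of modulus $a$ and $\sqrt{1-a^2}$. With $C^2=\frac\pi2(1-t)$, Eq. (34) is satisfied by virtue of Legendre's relation. This is the Coulomb fluid result of Refs. [9,10].

## 6 Spatiotemporal Profile and Limiting Regimes

The density on the axis $x=0$ is given implicitly by Eq. (21) with $\rho=\mu^p$. The single empty region of Ref. [4] is replaced by two, attached to the points $x=\pm1$. They lie inside the interval for $\nu<1$ and outside it for $\nu>1$. Setting $\mu=0$ in Eqs. (14) and (10) gives their boundary for $x,\tau>0$:

$$\begin{aligned}\tau_b(w)&=\frac{2\Gamma(s+1)\,w}{\sqrt\pi\,\Gamma(s+1/2)}\int_I\frac{\mu^{2s}\,\tau(0,\mu)\,d\mu}{(w^2+\mu^2)^{s+1}},\\ x_b(w)&=X(w)-\eta\,w\,\tau_b(w),\qquad X(w)=x_1+\eta\int_0^w\tau_b(w')\,dw' .\end{aligned}\tag{36}$$

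Each region has one cusp at $\tau=0$ and two at $\tau=\pm\max\tau_b$. Near $x=1$ the boundary behaves as $\tau\sim|1-x|^{(2n+3)/(2n+2)}$, as it does for emptiness. At the new edge, $x-x_1\propto\mu^2$, so that $\rho(x,0)\sim|x-x_1|^{n+1/2}$.

**Almost empty interval.** For $a\to0$, the first terms of the series are

$$B\simeq\frac{\tau_ca^s}{\kappa+s},\qquad A\simeq1+\frac{\tau_c^2a^{2s}}{2s(\kappa+s)} .$$

Eqs. (20), (23) and (25) then give $C\to\sqrt{\pi/2}\,\tau_c$ and, for $n\ne0$,

$$\nu\simeq\frac{\pi\tau_c^3}{4ps}\,a^{2s},\qquad \Phi'=-4\tau_c+\frac{\tau_c}{n}\Big[p\,a^2-\frac{\tau_c^2}{ps}\,a^{2s}\Big]+O(a^4+a^{4s}).\tag{37}$$

The generating function of the FCS has the rate $G(\sigma)=\min_\nu[\Phi(\nu)+\sigma\nu]$, with $dG/d\sigma=\nu$. It equals $f(n)$ for $\sigma\ge\sigma_c=4\tau_c$, where the two empty regions have merged. Just below this threshold, $\sigma_c-\sigma=\Phi'+4\tau_c$.

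For $n>0$ the term $a^2$ dominates in Eq. (37), and for $n<0$ the term $a^{2s}$ does. Hence

$$f(n)-G(\sigma)\propto\begin{cases}(\sigma_c-\sigma)^{n+2},&1<\gamma<3,\\(\sigma_c-\sigma)^{2},&\gamma>3.\end{cases}\tag{38}$$

At $n=0$ the two terms combine into a logarithm. One recovers the singularity $(\sigma_c-\sigma)^2/|\ln(\sigma_c-\sigma)|$ of Ref. [11], which is thus the borderline case.

**Overcrowded interval.** For $a\to\infty$, Eq. (19) gives $A\simeq\tau_ca^{-\kappa-s}/(\kappa+s)$ and $B\simeq a^{-\kappa}$. Therefore $C\simeq\sqrt{\pi/2}\,p\,a^p$ and

$$\nu\simeq\frac\pi2\tau_c\,a^p,\qquad \Phi'\simeq\frac{4p\,\nu}{\pi n}\Big[\frac p{\tau_c^2}-a^{-2n}\Big].\tag{39}$$

Integrating the dominant term gives

$$\Phi\simeq\frac{2p^2}{\pi n\tau_c^2}\,\nu^2\quad(\gamma<3),\qquad \Phi\simeq\frac{2p^2}{\pi|n|s}\Big(\frac{\pi\tau_c}{2}\Big)^{2n/p}\nu^{(\gamma+1)/2}\quad(\gamma>3).\tag{40}$$

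At $n=0$ the limit of Eq. (39) gives $\Phi\simeq(4/\pi)\nu^2\ln\nu$. For $\gamma<3$ the length $R$ drops out of Eq. (3). For weakly interacting bosons, for example, $-\ln\mathcal P\simeq\pi mc_0N^2/4\hbar\rho_0$.

**Filling close to the mean.** In the variable $\ell=\ln\mu$, the interval $I$ has length $|L|\to0$. The symbol $\Omega(ik)\Omega(-ik)$ differs from $|k|$ by a bounded function of order $1/|k|$ at large $k$. This difference is a regular perturbation, and its effect vanishes with $L$. To leading order, Eq. (21) thus becomes the flat-strip solution

$$\tau\simeq\frac{C}{\sqrt{\pi|L|}}\sqrt{\frac{|L|-|\ell|}{|\ell|}} .$$

Put $\sigma=-\Phi'$. The first two moments of this profile give $|\sigma|\simeq2C\sqrt{\pi|L|}$ and $1-T(s+1)/T(2-s)\simeq pL/4$. Convexity gives $\Phi\le\sigma(1-\nu)$, so Eq. (34) reduces to $2C^2\simeq p|\sigma|$. Hence $\sigma\simeq2\pi pL$, and Eq. (25) becomes

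$$2\Phi=\sigma(1-\nu)-\frac{\sigma^2}{8\pi}\,[1+o(1)] .\tag{41}$$

The function $g=\sigma(1-\nu)-\Phi$ has $dg/d\sigma=1-\nu$, so Eq. (41) reads $d(g/\sigma^2)/d\sigma\simeq-1/(8\pi\sigma)$. It follows that $\Phi\simeq g\simeq\sigma^2\ln(1/|\sigma|)/8\pi$ and $1-\nu\simeq\sigma\ln(1/|\sigma|)/4\pi$. This is the second limit in Eq. (5). It matches the logarithmic number variance of a Luttinger liquid, with a cutoff length of order $R|1-\nu|$.

## 7 Conclusions and Open Questions

We have found the hydrodynamic rate function of the particle number in an interval for a polytropic gas, for every $\gamma>1$ and every filling. It contains the emptiness result of Ref. [4] at $\nu=0$ and the Coulomb fluid result of Refs. [9,10] at $\gamma=3$. For this equation of state, the single-valuedness and minimality of the instanton are established without further assumptions.

Free fermions turn out to be a borderline case in both tails. Softer gases have a Gaussian overcrowding tail and a transition to emptiness of order $n+2$. Stiffer gases have a faster tail and a second-order transition.

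Several questions remain. We have not treated corrections to the leading exponent, which for the Lieb–Liniger EFP are reported to contain a term proportional to $\sqrt R$ [6]. They should round the transition (38). The arguments of Appendix A use mainly convexity and the positivity of $\tau$, so they are likely to extend to other equations of state. The series (18), however, relies on scale invariance, and an explicit FCS for the Lieb–Liniger gas would need a three-part version of the kernel method of Ref. [7]. The joint statistics of several intervals is also open.

## Appendix A. Global properties of the hydrodynamic solution

### A.1 Behavior at the special points

Reflect $\tau$ evenly across $I$ and oddly across the rest of the line $v=0$. It becomes a solution of $\nabla\cdot(\mu^{2s}\nabla\tau)=0$ on a two-sheeted cover. In the local coordinates $\zeta=(\lambda-ia)^{1/2}$ and $\zeta=(\lambda-i)^{1/2}$, the equation keeps this form with a positive analytic coefficient.

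By Eqs. (14) and (21), $\tau$ is bounded near $ia$, and hence regular in $\zeta$ there. At $i$ it has a simple pole, near which $x$ and $\tau/p$ are conjugate harmonic functions to leading order. Thus $r=\sqrt{x^2+\tau^2}$ is of order $1/|\zeta|$. Choosing $\theta=0$ at infinity, we have

$$v,\ \rho-1=O(r^{-2}),\qquad \theta=O(r^{-1}).\tag{A.1}$$

For $|\lambda|\to\infty$, Eq. (14) gives $\tau=O(|\lambda|^{-p-2})$ and $\nabla\tau=O(|\lambda|^{-p-3})$. By Eqs. (9)–(11),

$$x-1=O(|\lambda|^{-p-1}),\qquad u-\nu=O(|\lambda|^{-1}),\qquad \theta-\text{const}=O(|\lambda|^{-p}).\tag{A.2}$$

The Jacobian of the map $(v,\mu)\to(x,\tau)$ is $-\mu|\nabla\tau|^2/p$, and $\mathcal L=O(|\lambda|^{p+2})$. These estimates show that the action is finite.

### A.2 The map is one-to-one

By Eq. (11), the pair $F=(u,\tau)$ satisfies generalized Cauchy–Riemann equations with a smooth positive weight. A nonconstant solution of such a system is locally a holomorphic function composed with a homeomorphism, and it is not injective near a critical point [19]. In particular, $F$ is open and obeys the argument principle.

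We follow $F$ around the boundary of the hodograph quadrant.

- On $I$, $u=0$ and $\tau$ runs monotonically from $0$ to $\infty$.
- On the rest of the line $v=0$, $\tau=0$ and, by Eq. (14), $\partial_w\tau>0$. So $u$ is monotone on each of the two pieces. It covers $(0,\nu)$ on the piece adjacent to $a$, and $(\nu,\infty)$ on the piece adjacent to $1$.
- On $\mu=0$, $u=\nu$ and $\tau=\tau_b(w)$ leaves zero and returns to it.

The image is the boundary of the quadrant $u,\tau>0$, together with the slit $u=\nu$, $0\le\tau\le\max\tau_b$. By the argument principle, each point of this quadrant off the slit has exactly one preimage, and points outside the quadrant have none.

No interior point can map to the slit. Otherwise, by openness, some nearby values off the slit would be taken both near that point and near the boundary $\mu=0$. So $F$ is a homeomorphism onto the slit quadrant, and $\nabla\tau\ne0$. Since $F$ preserves the order of boundary points, $\tau_b$ rises along one side of the slit and falls along the other.

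At fixed $\tau$ we have $dx=du/\rho$, so $x$ increases with $u$ on either side of the slit. For $\tau<\max\tau_b$, let $[w_-,w_+]$ be the interval on which $\tau_b(w)\ge\tau$. The end $w_-$ borders the inner liquid if $\eta=1$ and the outer liquid if $\eta=-1$. By Eq. (36), $x$ therefore jumps across the slit by

$$\eta\,[x_b(w_+)-x_b(w_-)]=\int_{w_-}^{w_+}(\tau_b-\tau)\,dw>0 .\tag{A.3}$$

The liquid thus covers the physical quadrant exactly once, apart from this gap, in which we set $\rho=j=0$. The field $u$ is continuous, so the resulting pair is admissible and has filling $\nu$.

### A.3 Minimality

We use convex duality in the manner of dynamical optimal transport [20,21]. It requires $\theta$ to be defined in the vacuum as well.

The lines $x=X(w)-\eta w\tau$ with $0\le\tau\le\tau_b(w)$ fill the gap without crossing, because $\partial x/\partial w=\eta(\tau_b-\tau)$ has a fixed sign. On them we put $v=-\eta w$ and $h=h(\rho=0)$. Then $\partial_\tau v+v\partial_xv=0$, so Eq. (9) extends $\theta$ to the gap. The extended function is $C^1$ for $\tau>0$ and, by Eq. (A.2), continuous up to $\tau=0$.

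At $\tau=0$, $\theta$ vanishes in the outer liquid and equals a constant $\Theta$ in the inner liquid. Integrating Eq. (9) along $x=0$ gives

$$\Theta=-\int_0^\infty h\,d\tau=\int_{\mu=a}^{\mu=1}\tau\,dh=\frac{T(2-s)}p .\tag{A.4}$$

In the gap at $\tau=0$ we have $d\theta=v\,dX=-w\,\tau_b\,dw$. So $\theta$ decreases monotonically from $x_1$ to $1$. It goes from $\Theta$ to $0$ if $a<1$, and from $0$ to $\Theta$ if $a>1$. In both cases

$$\theta(x,0)\le\Theta\,\mathbf 1_{|x|\le1},\qquad\text{with equality where }\rho(x,0)>0 .\tag{A.5}$$

Now take any admissible pair $(\tilde\rho,\tilde j)$. Adding the inequalities $\tilde j^2/2\tilde\rho\ge v\tilde j-v^2\tilde\rho/2$ and $U(\tilde\rho)\ge U(\rho)+h(\tilde\rho-\rho)$ gives

$$\tilde{\mathcal L}-\mathcal L\ \ge\ (\tilde j-j)\,\partial_x\theta+(\tilde\rho-\rho)\,\partial_\tau\theta .\tag{A.6}$$

Equality holds only if $\tilde\rho=\rho$ and $\tilde j=j$.

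Multiply Eq. (A.6) by a smooth cutoff at $r\sim\Lambda$, integrate over $\tau>\delta$, and use the continuity equation. The limit $\delta\to0$ exists because $\theta$ is continuous and the densities are weakly continuous in time. The term containing the gradient of the cutoff is $O(1/\Lambda)$. This follows from Eq. (A.1), the bound $|\tilde\rho-1|+|\tilde j|\le\text{const}\,(\tilde{\mathcal L}^{1/2}+\tilde{\mathcal L})$ and the Cauchy–Schwarz inequality. Letting $\Lambda\to\infty$ and using Eq. (A.5), we get

$$\iint_{\tau>0}(\tilde{\mathcal L}-\mathcal L)\ \ge\ -\int\theta\,(\tilde\rho-\rho)\big|_{\tau=0}\,dx\ \ge\ -2\Theta\,(\tilde\nu-\nu).$$

The half-plane $\tau<0$ obeys the same bound. Together with Eq. (A.4), this proves Eq. (24). Equality forces equality in Eq. (A.6) almost everywhere, which proves uniqueness.

### A.4 The action

Let $\mathcal E=\rho v^2/2-U$. Eqs. (8) imply the conservation laws

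$$\partial_\tau(\rho v)+\partial_x(\rho v^2-P)=0,\qquad \partial_\tau\mathcal E+\partial_x[v(\mathcal E-P)]=0 .$$

Combining them with Eq. (9) gives

$$2\mathcal L=\partial_\tau\big[(x-1)\rho v-\tau\mathcal E+\theta\rho\big]+\partial_x\big[(x-1)(\rho v^2-P)-\tau v(\mathcal E-P)+\theta\rho v\big].\tag{A.7}$$

This also holds in the vacuum, where $\mathcal E=P=-U(0)$, and the brackets are continuous across the vacuum boundary.

We integrate Eq. (A.7) over $x,\tau>0$. A small arc around $(1,0)$ contributes nothing, by Eq. (A.2). On a large arc, only the terms linear in the deviation from equilibrium can survive. They form the rotated gradient of $(x-1)\theta$, which tends to zero at both ends of the arc, so they contribute nothing either. The two axes give

$$2\iint_{x,\tau>0}\mathcal L=-\nu\,\Theta-\int_0^\infty P\big|_{x=0}\,d\tau=\frac{T(s+1)-\nu\,T(2-s)}p .$$

In the last step we integrated by parts with $dP=\mu^{2s}d\mu/p$. Multiplying by $2p$ gives the first of Eqs. (25).

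## Appendix B. Manipulating series

### B.1 Convergence and support

Let $a<1$ and $\|F\|=\sup_ja^{\kappa_j}\Omega(\kappa_j)|F(\kappa_j)|$. By Eq. (17), $|HF(\kappa)|\le\|F\|/\Omega(\kappa)$ for $\kappa>-s$. Hence $\|HF\|\le a^s\|F\|$, and Eq. (18) has a unique solution of finite norm. The values $A(\kappa_j)$, $B(\kappa_j)$ and $r_j$ are bounded. So $A$ and $B$ are meromorphic, with geometrically decaying residues at the points $-\kappa_j$.

For $\ell>0$ define

$$k(\ell)=\sum_jc_je^{-\kappa_j\ell}=\sqrt{\frac2\pi}\frac{e^{-s\ell}}{\sqrt{1-e^{-2\ell}}},$$

$$\alpha(\ell)=\sum_jr_ja^{\kappa_j}B(\kappa_j)e^{-\kappa_j\ell},\qquad \beta(\ell)=\sum_jr_ja^{\kappa_j}A(\kappa_j)e^{-\kappa_j\ell},$$

and put $k=0$ for $\ell<0$. The Laplace transforms of these functions are $1/\Omega$, $A-1$ and $B$. The bracket in Eq. (20) therefore equals $\int(\psi_1-\psi_2)e^{\kappa\ell}d\ell$, where

$$\psi_1(\ell)=k(-\ell)+\int_0^\infty\alpha(\ell')\,k(\ell'-\ell)\,d\ell',\qquad \psi_2(\ell)=\int_0^\infty\beta(\ell')\,k(\ell'+\ell+L)\,d\ell' .$$

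Introduce $\Sigma_A=\sum_jc_jA(\kappa_j)e^{\kappa_j\ell}$ and $\Sigma_B=\sum_jc_ja^{\kappa_j}B(\kappa_j)e^{-\kappa_j\ell}$. Termwise integration, using $r_j=c_j\Omega(\kappa_j)$, gives

$$\psi_1=\begin{cases}\Sigma_A,&\ell<0,\\ \Sigma_B,&\ell>0,\end{cases}\qquad\psi_2=\begin{cases}\Sigma_A,&\ell\le-L,\\ \Sigma_B,&\ell\ge-L.\end{cases}$$

The difference vanishes for $\ell\le-L$ and for $\ell>0$, and equals $\Sigma_A-\Sigma_B$ in between. With $\mu=e^\ell$ this is Eq. (21). The only singular term is $k(-\ell)$.

For $a>1$, Eq. (19) gives $T_a(\kappa)/C_a=-T_{1/a}(-\kappa)/C_{1/a}$. This is the reflection $\ell\to-\ell$, and it leads to Eq. (21) again.

### B.2 Dependence on $a$

Writing $\kappa_j/(\kappa+\kappa_j)=1-\kappa/(\kappa+\kappa_j)$, we find from Eq. (18)

$$\partial_LB-\kappa B=-q+H\,\partial_LA,\qquad \partial_LA=H(\partial_LB-\kappa B).$$

The pair $(\partial_LB-\kappa B,\ \partial_LA)$ thus solves Eq. (18) with the source $1$ replaced by $-q$. By uniqueness it equals $(-qA,-qB)$, which is Eq. (26). The case $a>1$ follows from Eq. (19).

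Eq. (27) gives

$$\partial_Lz=pz-q(b_0+b_1)(1-z).$$

As $L\to\infty$ we have $z\to0$, while $\partial_Lz>0$ wherever $z=1$. Hence $z<1$ for all $a<1$, and $z>1$ for all $a>1$. By Eqs. (23) and (26),

$$\frac{d\ln\nu}{d\ln a}=\frac{q(1-z)}{b_1}>0$$

on both branches. The limits $\nu\to0$ and $\nu\to\infty$ are given in Eqs. (37) and (39).

It remains to consider $a\to1$. By Eq. (A.1), $u-x$ has a limit at spacetime infinity, and this limit is zero because $u=x=0$ on the axis $x=0$. So $1-\nu=\int_1^\infty[\rho(x,0)-1]\,dx$, which has the sign of $\eta$. For $a<1$ we therefore have $\nu(a)<1<\nu(1/a)$. The ratio $Z=\nu(a)/\nu(1/a)=a^pz$ satisfies

$$\frac{d\ln Z}{d\ln a}=q\,(b_0+b_1)\frac{1-z}z\ \ge\ 2q\,\frac{1-z}{\sqrt z} .$$

Since $\Gamma(x+\frac12)/\Gamma(x)$ increases and $s>\frac12$, we have $r_j\ge2/\pi$. Thus $q\ge(2/\pi)\,a^s/(1-a^2)$, which is not integrable at $a=1$. The bounded increasing function $Z$ must then tend to $1$, and so $\nu\to1$ from both sides.

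### B.3 Proof of Eqs. (28) and (33)

We use the shift argument familiar from discrete Riemann–Hilbert problems [22]. Take $a<1$ and $s\neq1$; the case $s=1$ follows by continuity. Put $Q=(1-t)q$ and $S(\kappa)=\Omega(\kappa)/\Omega(-\kappa)$, and define

$$Y(\kappa)=\begin{pmatrix}A(\kappa)&B(-\kappa)\\B(\kappa)&A(-\kappa)\end{pmatrix},\qquad e(\kappa)=\begin{pmatrix}-a^\kappa/\Omega(-\kappa)\\1/\Omega(\kappa)\end{pmatrix}.$$

The second component of $Ye$ is $T/C$. The residue of $S$ at $\kappa_j$ is $-r_j$. So Eq. (18) states that, with $\hat Y$ regular,

$$Y=\hat Y\begin{pmatrix}1&a^\kappa S\\0&1\end{pmatrix}\ \text{ near }\kappa_j,\qquad Y=\hat Y\begin{pmatrix}1&0\\a^{-\kappa}/S&1\end{pmatrix}\ \text{ near }-\kappa_j .\tag{B.1}$$

It follows that $\det Y$ is entire. Since $Y\to1$ at infinity away from the poles, $\det Y=1$.

By Eq. (15), $e(\kappa+2)=D(\kappa)e(\kappa)$ with

$$D=\operatorname{diag}\Big(t\,\frac{\kappa+1-s}{\kappa+2-s},\ \frac{\kappa+s}{\kappa+s+1}\Big).$$

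The matrix $M(\kappa)=Y(\kappa+2)\,D(\kappa)\,Y(\kappa)^{-1}$ therefore shifts the argument of $Ye$ by $2$. The same recurrence makes the triangular factors in Eq. (B.1) cancel in $M$ at $\kappa=\kappa_j$ for $j\ge0$, and at $\kappa=-\kappa_j$ for $j\ge1$. At $\kappa=-s$ the pole is removed by the zero of $D_{22}$.

Two simple poles remain. The residue at $\kappa=s-2$ has range $(1,b_1)^T$, and the residue at $\kappa=-s-1$ has range $(b_0,1)^T$. At infinity $B\simeq q/\kappa$, which gives

$$M=\begin{pmatrix}t&0\\0&1\end{pmatrix}-\frac1\kappa\begin{pmatrix}t&Q\\Q&1\end{pmatrix}+O(\kappa^{-2}).$$

By Liouville's theorem these data determine $M$:

$$M=\begin{pmatrix}t&0\\0&1\end{pmatrix}-\frac1{1-z}\left[\binom1{b_1}\frac{(t-b_0Q,\ Q-b_0)}{\kappa+2-s}+\binom{b_0}1\frac{(Q-tb_1,\ 1-b_1Q)}{\kappa+s+1}\right].\tag{B.2}$$

Since $D_{11}(s-1)=0$, the matrix $M(s-1)$ annihilates the first column of $Y(s-1)$, which is proportional to $(1,b_0)^T$. Multiplying this condition on the left by $(b_1,-1)$ gives

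$$2s\,(b_0-tb_1)=Q(1-z)+b_0-tb_1 ,$$

which is Eq. (28).

Modulo that first column, $Ye$ at $\kappa=s-1$ equals $(0,1)^T/[\Omega(s-1)A(s-1)]$, because $\det Y=1$. Similarly, $M(-s)$ annihilates $(B(s),A(s))^T$. Modulo this vector, Eq. (B.1) shows that $Ye$ at $\kappa=-s$ equals $-a^{-s}(1,0)^T/[\Omega(s)A(s)]$. Using Eq. (23), we obtain

$$T(s+1)=\frac{C^2}p\,M_{22}(s-1),\qquad \nu\,T(2-s)=-\frac{C^2}p\,b_1M_{21}(-s).$$

From Eqs. (B.2) and (28),

$$M_{22}(s-1)=\frac{p\,(1-b_1Q)}{(p+1)(1-z)},\qquad M_{21}(-s)=\frac{p\,(b_0-Q)}{(p-1)(1-z)} .$$

These expressions give Eq. (33).

For $a>1$, Eq. (19) gives $Y_a=\sigma_xY_{1/a}\operatorname{diag}(a^{-\kappa},a^\kappa)$ and $M_a=t\,\sigma_xM_{1/a}\sigma_x$, where $\sigma_x$ is the Pauli matrix. Eqs. (B.1), (B.2) and (28) keep their form. Now $\det Y=-1$, which replaces $1-z$ by $z-1$ in the denominators, as written in Eq. (33).

### B.4 Elimination of $z$

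Put $\chi=(1+z)/(1-z)$ and $V=\dot y-y/2t$. Eqs. (29) read

$$V=\frac{p\,\chi\,(y-1)(y-t)}{2t(t-1)},\qquad \dot\chi=\frac{p\,(1-\chi^2)(y^2-t)}{4t(t-1)\,y} .$$

Differentiating the first equation and eliminating $\chi$ gives

$$\begin{aligned}\dot V={}&\frac{p^2(y-1)(y-t)(y^2-t)}{8t^2(t-1)^2\,y}-\frac{V^2}2\Big(\frac1{y-1}+\frac1{y-t}-\frac1y\Big)\\&+V\Big(\frac{\dot y}{y-1}+\frac{\dot y-1}{y-t}-\frac1t-\frac1{t-1}\Big).\end{aligned}$$

Substituting $V=\dot y-y/2t$ and collecting powers of $\dot y$ yields Eq. (30).
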